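\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{titlesec}

\titleformat{\section}[block]{\large\bfseries}{\thesection}{1.0em}{}
\titleformat{\subsection}[runin]{\normalsize\bfseries}{\thesubsection}{0.5em}{}
\numberwithin{equation}{subsection}

\newcommand{\PAR}[1]{\subsection{#1.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_3}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title{On Bounded Central Extensions of Biautomatic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neumann and Reeves proved that central extensions of hyperbolic groups by $\Z$
have bounded Euler classes and are biautomatic. Over an arbitrary biautomatic
group the class can be unbounded and biautomaticity can be lost. One would
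hope that nothing is lost when the class is bounded, since the extension is
then quasi-isometric to a direct product. We show that this is false. There is
a finite nonpositively curved square complex whose fundamental group has a
central extension by $\Z$ with bounded Euler class and with no biautomatic
subgroup of finite index. More generally, every finitely presented group $G$
is a quotient of the fundamental group of such a complex, in such a way that a
central extension of $G$ by $\Z$ pulls back to a virtually biautomatic group
exactly when its class has finite order.
\end{abstract}

\section{Introduction}\label{sc:intro}

Let $E$ be a central extension of a finitely generated group $\Gamma$ by $\Z$.
A theorem of Neumann and Reeves \cite{NR96} says that
\[
\mbox{$E$ is biautomatic}\quad\mbox{iff}\quad
\mbox{$\Gamma$ is biautomatic and the class of $E$ is regular.}
\]
Here a class in $H^2(\Gamma;\Z)$ is \emph{regular} if it has a weakly bounded
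cocycle whose values can be read by finite automata from the normal forms of
some biautomatic structure on $\Gamma$. The precise definition is in
Par.~\ref{par:regular}. The criterion refers to all biautomatic structures of
$\Gamma$, and one would like a sufficient condition which refers to the class
alone. The natural candidate is that the class be \emph{bounded}, that is,
represented by a cocycle with finitely many values. We ask whether every
bounded class on a biautomatic group is regular.

There are good reasons to expect this. Gersten \cite{Ger92} showed that an
extension with bounded class is quasi-isometric to $\Gamma\times\Z$, so no
quasi-isometry invariant separates it from a biautomatic group. Classes of
finite order on a biautomatic group are regular \cite{NR96}. On a hyperbolic
group every class is both bounded and regular \cite{NR97}. The neighbouring
question, whether weakly bounded classes are bounded, was answered negatively
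by Frigerio and Sisto \cite{FS23} for finitely generated groups and by Ascari
and Milizia \cite{AM24} for finitely presented ones. Their classes are
unbounded and do not bear on our question, which to our knowledge has remained
open. Nonpositively curved groups which are not biautomatic were found by Leary
and Minasyan \cite{LM21} and by Hughes and Valiunas \cite{HV24}, through
commensurated abelian subgroups and commensurated surface subgroups
respectively.

We answer the question negatively, already for fundamental groups of finite
nonpositively curved square complexes. In the manner of Rips \cite{Rip82}, we
map such a group $\Gamma$ onto a given finitely presented group $G$. The
relations of $G$ are simulated in $\Gamma$ by conjugacies between powers of
positive words. Bounded classes of $G$ pull back to bounded classes of
$\Gamma$. A regular cocycle for the pullback, however, would give a finite
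automaton which computes the central coordinate of every relation of $G$ up to
a bounded error. We show that this is possible only for classes of finite
order.

Section~\ref{sc:back} fixes the notation and Sect.~\ref{sc:classes} states the
problem precisely. The argument about automata is in Sect.~\ref{sc:heights},
and the complex which it requires is built in Sect.~\ref{sc:sim}. The main
theorem is deduced in Sect.~\ref{sc:main} from a lemma whose proof occupies
Sect.~\ref{sc:proof}.

\section{Notation and Group-Theoretic Background}\label{sc:back}

\PAR{Words and rational sets}\label{par:rat}
We write $A^*$ for the set of words over an alphabet $A$ and $|w|$ for the
length of a word $w$. A subset of a group $\Gamma$ is \emph{rational} if it is
the image of a regular language under a monoid homomorphism $A^*\to\Gamma$ with
$A$ finite. Left and right translates of rational sets are rational. We use two
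classical facts.
\begin{itemize}
\item[(a)]
A rational subset of $\Gamma$ which is contained in a subgroup $H$ is a
rational subset of $H$ \cite{AS75}.
\item[(b)]
The reduced words representing the elements of a rational subset of a free
group of finite rank form a regular language \cite{Ben69}.
\end{itemize}

\PAR{Biautomatic groups}\label{par:biaut}
Let $Y$ be a finite set generating $\Gamma$ as a monoid. A \emph{biautomatic
structure} is a regular language $L\subseteq Y^*$ which maps onto $\Gamma$ and
has the following property. Two paths in the Cayley graph labelled by words of
$L$, whose initial points and whose terminal points are at distance at most
$1$, stay uniformly close when traversed at unit speed. A set
$S\subseteq\Gamma$ is \emph{$L$-rational} if the words of $L$ representing
elements of $S$ form a regular language. Such a set is rational. The following
facts are from \cite{Eps92} and \cite{GS91}.
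\begin{itemize}
\item[(a)]
The $L$-rational sets are closed under Boolean operations and under right
translations.
\item[(b)]
The centralizer of a finite subset of $\Gamma$ is $L$-rational.
\item[(c)]
A subgroup of finite index in a biautomatic group is biautomatic.
\end{itemize}
A group is \emph{virtually biautomatic} if it has a biautomatic subgroup of
finite index.

\PAR{Square complexes}\label{par:squares}
A square complex is \emph{nonpositively curved} if no vertex link has a cycle
of length less than $4$. The fundamental group of a finite connected
nonpositively curved square complex is biautomatic \cite{GS90,NiR98}.

Our complexes come from finite presentations whose generators are divided into
\emph{horizontal} and \emph{vertical} ones and whose relations have the form
\begin{equation}\label{eq:square}
\xi\, b = b'\, \xi'
\end{equation}
with $b,b'$ horizontal and $\xi,\xi'$ vertical. The presentation complex has
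one vertex, and its link is bipartite. The four corners of the square
\eqref{eq:square} join the end of $\xi$ to the start of $b$, the end of $\xi'$
to the end of $b$, the start of $\xi'$ to the end of $b'$, and the start of
$\xi$ to the start of $b'$. Hence the link has no double edge, and the complex
is nonpositively curved, under the following \emph{corner condition}:
\begin{quote}
a relation \eqref{eq:square} of the presentation is determined by any one of
the pairs $(\xi,b)$, $(\xi',b)$, $(\xi',b')$, $(\xi,b')$.
\end{quote}
The horizontal edges then form a locally convex subcomplex. So the horizontal
generators are a basis of a free subgroup \cite[Prop.~II.4.14]{BH99}.

\section{Bounded and Regular Classes}\label{sc:classes}

\PAR{Central extensions}\label{par:ext}
Let $1\to\langle z\rangle\to E\to\Gamma\to 1$ be a central extension with $z$
of infinite order. A set-theoretic section $\varsigma\colon\Gamma\to E$ defines
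a cocycle $\sigma\colon\Gamma\times\Gamma\to\Z$ by
\[
\varsigma(g)\,\varsigma(h)=\varsigma(gh)\,z^{\sigma(g,h)} .
\]
The class of $\sigma$ in $H^2(\Gamma;\Z)$ is the \emph{Euler class} of the
extension, and every cocycle of this class comes from a section. A class is
\emph{bounded} if it contains a bounded cocycle. The pullback of a bounded
class along a homomorphism is clearly bounded.

\PAR{Regular cocycles}\label{par:regular}
A cocycle $\sigma$ is \emph{weakly bounded} if the sets $\sigma(x,\Gamma)$ and
$\sigma(\Gamma,x)$ are finite for each $x\in\Gamma$. For a biautomatic
structure $L$, it is \emph{$L$-regular} if it is weakly bounded and the set
\[
\{\,g\in\Gamma\mid\sigma(g,x)=i\,\}
\]
is $L$-rational for each $x\in\Gamma$ and $i\in\Z$. It makes no difference to
require these conditions only for $x\in Y$. This follows from
Par.~\ref{par:biaut}(a) and the cocycle identity
$\sigma(g,h)+\sigma(gh,x)=\sigma(g,hx)+\sigma(h,x)$.

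\PAR{The theorem of Neumann and Reeves}\label{par:NR}
We need the main result of \cite{NR96} for central extensions $E$ of a
finitely generated group $\Gamma$ by $\Z$.
\begin{itemize}
\item[(a)]
$E$ is biautomatic iff $\Gamma$ has a biautomatic structure $L$ such that the
Euler class contains an $L$-regular cocycle.
\item[(b)]
If a nonzero multiple of a class contains an $L$-regular cocycle, then so does
the class.
\end{itemize}
That biautomaticity descends from $E$ to $\Gamma$ is a theorem of Mosher
\cite{Mos97}.

\PAR{Example}\label{par:surface}
Let $G$ be the fundamental group of the closed orientable surface of genus $2$
and let $\alpha$ generate $H^2(G;\Z)\cong\Z$. Since $G$ is hyperbolic, $\alpha$
is both bounded and regular \cite{NR97}. Our counterexample will be a pullback
of this class.

\section{Non-existence of Finite-State Heights}\label{sc:heights}

The next lemma lists all that we need to know about our complexes. It is
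proved in Sect.~\ref{sc:sim}. Words over a subset of a free basis are
identified with the group elements which they represent.

\PAR{Lemma}\label{cl:sim}
{\itshape
For every finitely presented group $G$ there are a finite connected
nonpositively curved square complex with fundamental group $\Gamma$, an
epimorphism $\varphi\colon\Gamma\to G$, a free subgroup $H\leq\Gamma$ with a
finite basis $B$, a subset $A\subseteq B$, and a letter $p\in A$ such that:
\begin{itemize}
\item[\rm(a)]
$\varphi(A)$ generates $G$ as a monoid, and $\varphi(p)=1$;
\item[\rm(b)]
there are $s,s'\in\Gamma$ such that $H$ is the centralizer of $\{s^n,s'^{\,n}\}$
for every $n\geq1$;
\item[\rm(c)]
for every $w\in A^*$ with $\varphi(w)=1$ there are $n\geq0$, $N\geq1$ and
$\gamma\in\ker\varphi$ with
\[
\gamma\,(wp^n)^N\,\gamma^{-1}=p^{(|w|+n)N}.
\]
\end{itemize}
}

\PAR{The extensions $E_\alpha$}\label{par:Ealpha}
Fix $G$ and the objects of Lemma~\ref{cl:sim}. For $\alpha\in H^2(G;\Z)$ let
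$1\to\langle z\rangle\to\tG\to G\to1$ be the central extension with Euler class
$\alpha$, and put
\[
E_\alpha=\{\,(\gamma,g)\in\Gamma\times\tG\mid
\mbox{$g$ lies over $\varphi(\gamma)$}\,\}.
\]
We write $z$ also for $(1,z)$. The projection $\pi\colon E_\alpha\to\Gamma$ is
a central extension with kernel $\langle z\rangle$ and Euler class
$\varphi^*\alpha$.

For each $a\in A$ choose $\tilde a\in\tG$ over $\varphi(a)$, with $\tilde p=1$.
Extend this to a monoid homomorphism $w\mapsto\tilde w$ on $A^*$ and put
$\hat w=(w,\tilde w)\in E_\alpha$. A word $w\in A^*$ is \emph{null} if
$\varphi(w)=1$. For a null word we define the integer $k(w)$ by
\[
\tilde w=z^{k(w)} .
\]
By Lemma~\ref{cl:sim}(a), every word is a prefix of a null word.

\PAR{Heights}\label{par:height}
A function $f\colon E_\alpha\to\R$ is a \emph{height} if
\begin{itemize}
\item[(H1)]
$f(ez^n)-f(e)-n$ is bounded uniformly in $e\in E_\alpha$ and $n\in\Z$;
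\item[(H2)]
for each $x\in E_\alpha$, both $f(xe)-f(e)$ and $f(ex)-f(e)$ are bounded
functions of $e$.
\end{itemize}
The height is \emph{finite-state} if, in addition,
\begin{itemize}
\item[(H3)]
for each $a\in A$, the function $w\mapsto f(\hat w\hat a)-f(\hat w)$ on $A^*$
takes finitely many values, each of them on a regular language.
\end{itemize}
Conditions (H2) and (H3) are close to those defining the bicombable functions
of Calegari and Fujiwara \cite{CF10}.

For the rest of this section assume that $f$ is a finite-state height, and put
$F(w)=f(\hat w)-f(1)$. Take the product of complete deterministic automata for
the finitely many languages in (H3), and keep only its reachable states. We
obtain a finite set $Q$ with a right action of $A^*$, an initial state $q_0$,
and weights $\omega(q,a)\in\R$ such that
\[
F(wa)-F(w)=\omega(q_0w,a) .
\]
Let $\omega(q,w)$ be the sum of the weights met when $w$ is read from the state
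$q$. Then for all words $x$ and $w$
\begin{equation}\label{eq:omega}
\omega(q_0x,w)=F(xw)-F(x).
\end{equation}

\PAR{Lemma}\label{cl:add}
{\itshape
The limit $\bar F(w)=\lim_m F(w^m)/m$ exists for every $w\in A^*$. There is a
constant $D$ such that for all $q\in Q$ and $x,w\in A^*$
\begin{itemize}
\item[\rm(a)]
$|\omega(q,w)-F(w)|\leq D$,
\item[\rm(b)]
$|\bar F(xw)-\bar F(x)-\bar F(w)|\leq 4D$.
\end{itemize}
}

\begin{proof}
For each state $q$ fix a word $x_q$ with $q_0x_q=q$. By \eqref{eq:omega} we
have $\omega(q,w)=f(\hat x_q\hat w)-f(\hat x_q)$. There are finitely many words
$x_q$, so (a) follows from (H2).

Applying (a) and \eqref{eq:omega} with an arbitrary word $x$ gives
\begin{equation}\label{eq:quasi}
|F(xw)-F(x)-F(w)|\leq D .
\end{equation}
Hence the sequence $F(w^m)+D$ is subadditive, and $|F(w^m)-mF(w)|\leq mD$. So
the limit exists and $|\bar F(w)-F(w)|\leq D$. Together with \eqref{eq:quasi}
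this gives (b).
\end{proof}

\PAR{Lemma}\label{cl:null}
{\itshape
Let $\lambda=\bar F(p)$. Then $\bar F(w)=\lambda|w|+k(w)$ for every null word
$w$.
}

\begin{proof}
Take $n$, $N$ and $\gamma$ from Lemma~\ref{cl:sim}(c). Since
$\varphi(\gamma)=1$, the pair $x=(\gamma,1)$ belongs to $E_\alpha$. We have
$\hat p=(p,1)$ and $\hat w\hat p^{\,n}=(wp^n,z^{k(w)})$. Therefore, for all
$m\geq1$,
\[
x\,(\hat w\hat p^{\,n})^{Nm}\,x^{-1}=\hat p^{\,(|w|+n)Nm}\,z^{k(w)Nm}.
\]
Apply $f$ to both sides. By (H1) and (H2),
\[
F\bigl((wp^n)^{Nm}\bigr)=F\bigl(p^{(|w|+n)Nm}\bigr)+k(w)Nm+O(1),
\]
where the error is bounded independently of $m$. Dividing by $Nm$ and passing
to the limit yields $\bar F(wp^n)=\lambda(|w|+n)+k(w)$. As
$\bar F(p^n)=\lambda n$, Lemma~\ref{cl:add}(b) gives
\[
|\bar F(w)-\lambda|w|-k(w)|\leq4D .
\]
This holds with the same $D$ for all null words. Replacing $w$ by $w^m$
multiplies the left side by $m$. So the left side is $0$.
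\end{proof}

\PAR{Theorem}\label{cl:noheight}
{\itshape
If $E_\alpha$ has a finite-state height, then $\alpha$ has finite order.
}

\begin{proof}
Choose $u\in A^*$ such that the set $Q'=Qu$ has as few elements as possible.
Appending letters to $u$ cannot increase that number, so we may take $u$ to be
null. For $a\in A$ we have $Q'au\subseteq Q'$, and $|Q'au|=|Quau|\geq|Q'|$ by
minimality. Thus each of the words $au$ permutes $Q'$. Put
\[
\beta(a)=\frac1{|Q'|}\sum_{q\in Q'}\omega(q,au),
\qquad
\chi(a)=\beta(a)-\lambda(1+|u|)-k(u),
\]
and extend $\beta$ and $\chi$ additively to $A^*$.

Let $w=a_1\cdots a_n$ be null and put $w'=a_1u\,a_2u\cdots a_nu$. Since
$\tilde u$ is central, $w'$ is null and $k(w')=k(w)+nk(u)$. Each block $a_iu$
permutes $Q'$, so the average of $\omega(q,w'^{\,m})$ over $q\in Q'$ is exactly
$m\beta(w)$. By Lemma~\ref{cl:add}(a), this average is within $D$ of
$F(w'^{\,m})$. Hence $\beta(w)=\bar F(w')$, and Lemma~\ref{cl:null} gives
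\[
\beta(w)=\lambda n(1+|u|)+k(w)+nk(u).
\]
In other words,
\begin{equation}\label{eq:chi}
\chi(w)=k(w)\quad\mbox{for every null word $w$.}
\end{equation}

Every element of $\tG$ has the form $\tilde wz^i$. We claim that
$\tilde wz^i\mapsto\chi(w)+i$ is well defined. Suppose that
$\tilde wz^i=\tilde vz^j$, and choose $y$ such that $wy$ is null. Then $vy$ is
null too, and $k(wy)+i=k(vy)+j$. By \eqref{eq:chi}, $\chi(w)+i=\chi(v)+j$, as
claimed.

We have obtained a homomorphism $\tG\to\R$ which sends $z$ to $1$. Its image is
free abelian, because $\tG$ is finitely generated. So there is a homomorphism
$\theta\colon\tG\to\Z$ with $\theta(z)=d\neq0$. If $\sigma$ is the cocycle of a
section $\varsigma\colon G\to\tG$, then
\[
d\,\sigma(g,h)=\theta(\varsigma(g))+\theta(\varsigma(h))-\theta(\varsigma(gh)).
\]
Thus $d\alpha=0$.
\end{proof}

\section{Simulation of a Presentation}\label{sc:sim}

In this section we prove Lemma~\ref{cl:sim}. We would like one row of squares
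to perform one step of a derivation in $G$. The corner condition does not let a
row choose where to rewrite, so the place has to be marked in advance. We
therefore give each letter a mark from the field $\FF$, and we add rows whose
only task is to change the marks.

\PAR{Rules}\label{par:rules}
Choose a finite monoid presentation $\langle A_0\mid u=1\ (u\in R_0)\rangle$ of
$G$ in which the words of $R_0$ are nonempty. One is obtained from a group
presentation by adding formal inverses and the relators $aa^{-1}$ and
$a^{-1}a$. Let $A=A_0\cup\{p\}$, where the new letter $p$ stands for the
identity. We write $\bar w$ for the value in $G$ of a word $w\in A^*$. The
\emph{rules} are the pairs
\[
(u,\,p^{|u|})\quad\mbox{for $u\in R_0$},
\qquad\qquad
(ap,\,pa)\quad\mbox{for $a\in A_0$}.
\]
The two sides of a rule have the same length and the same value. Two words are
\emph{connected} if one is obtained from the other by repeatedly replacing an
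occurrence of one side of a rule by the other side.

\PAR{Lemma}\label{cl:rules}
{\itshape
If $\bar w=1$, then there is a power $M\geq|w|$ of $3$ such that $wp^{M-|w|}$
is connected to $p^M$.
}

\begin{proof}
Let $w_0$ be $w$ with all letters $p$ deleted. There is a sequence
$w_0,w_1,\ldots,w_l$ of words over $A_0$, ending in the empty word, in which
every step inserts or deletes a word of $R_0$. Let $M$ be a power of $3$ which
is at least $|w|$ and at least every $|w_i|$.

The rules $(ap,pa)$ connect any two words of length $M$ which agree after the
deletion of all letters $p$. A rule $(u,p^{|u|})$ connects $xuy\,p^j$ to
$xp^{|u|}y\,p^j$. Hence $wp^{M-|w|}$ and all the words $w_ip^{M-|w_i|}$ are
connected to each other. The last of them is $p^M$.
\end{proof}

\PAR{The group $\Gamma$}\label{par:Gamma}
The horizontal generators are the elements of $B=A\times\FF$. We identify
$a\in A$ with $(a,0)$. The vertical generators are $s$, $s'$, the letters $r_i$
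for $i\in\FF$, and the letters $t_{\rho,i}$ for each rule
$\rho=(a_1\cdots a_l,\ a'_1\cdots a'_l)$ and each $i\in\Z/l\Z$. The relations
are
\begin{align}
s\,b&=b\,s,\qquad s'\,b=b\,s'
 &&(b\in B),\label{eq:rel:s}\\
r_i\,(a,j)&=(a,j-i)\,r_{i+j}
 &&(a\in A,\ i,j\in\FF),\label{eq:rel:r}\\
t_{\rho,0}\,(a,0)&=(a,0)\,t_{\rho,0}
 &&(a\in A),\label{eq:rel:t0}\\
t_{\rho,i-1}\,(a_i,1)&=(a'_i,1)\,t_{\rho,i}
 &&(1\leq i\leq l),\label{eq:rel:t1}
\end{align}
where the last two families are taken for every rule $\rho$. The squares
\eqref{eq:rel:r} describe a bireversible automaton of lamplighter type, as in
Bondarenko, D'Angeli and Rodaro \cite{BDR16}. For the passage from such
automata to square complexes see Glasner and Mozes \cite{GM05}.

We check the corner condition. The vertical letter of a corner tells us whether
the relation is of type \eqref{eq:rel:s}, is of type \eqref{eq:rel:r}, or
belongs to a particular rule $\rho$. For \eqref{eq:rel:s} there is nothing more
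to check. For \eqref{eq:rel:r}, a corner gives the letter $a$ and one of the
pairs
\[
(i,\,j),\qquad(i+j,\,j),\qquad(i+j,\,j-i),\qquad(i,\,j-i).
\]
Each of these determines $i$ and $j$, since $2$ is invertible in $\FF$. For a
rule $\rho$, the mark of the horizontal letter distinguishes \eqref{eq:rel:t0}
from \eqref{eq:rel:t1}. In the first case the horizontal letter determines the
relation, and in the second case the vertical letter does.

Thus the presentation complex is a finite nonpositively curved square complex.
We let $\Gamma$ be its fundamental group and $H$ the free subgroup with basis
$B$.

\PAR{Proof of Lemma~\ref{cl:sim}(a)}
Put $\varphi(a,j)=\bar a$ and $\varphi(s)=\varphi(s')=\varphi(r_i)=1$. For a
rule $\rho$ as above and $0\leq i\leq l$ put
\[
\varphi(t_{\rho,i})=
\bigl(\,\overline{a'_1\cdots a'_i}\,\bigr)^{-1}\ \overline{a_1\cdots a_i}.
\]
This is $1$ both for $i=0$ and for $i=l$, so the definition is consistent. The
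relations \eqref{eq:rel:s}--\eqref{eq:rel:t1} are preserved. Hence $\varphi$ is
a homomorphism, $\varphi(p)=1$, and $\varphi(A)$ generates $G$ as a monoid.
\qed

\PAR{Proof of Lemma~\ref{cl:sim}(b)}
Let $\Gamma_0$ be given by our presentation without $s$, $s'$ and
\eqref{eq:rel:s}. The corner condition still holds, so $B$ is a basis of a free
subgroup of $\Gamma_0$. Thus $\Gamma$ is the HNN extension of $\Gamma_0$ with
two stable letters $s$ and $s'$, each of which centralizes $H$.

In the Bass--Serre tree, the axes of $s^n$ and $s'^{\,n}$ pass through the
vertex stabilized by $\Gamma_0$. Their edges lie in different orbits, so this
vertex is their only common point. An element which commutes with $s^n$ and
$s'^{\,n}$ preserves both axes and their directions. It therefore fixes the
common vertex, and hence both axes pointwise. Every edge of these axes has
stabilizer $H$, so the element lies in $H$. Conversely, $H$ commutes with $s$
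and $s'$.
\qed

\PAR{Marked words}\label{par:marked}
For a word $x=a_0\cdots a_{n-1}\in A^*$ and a power series
$J=\sum_m j_m\tau^m\in\FF[[\tau]]$ put
\[
x[J]=(a_0,j_0)\cdots(a_{n-1},j_{n-1})\in H .
\]
We call $x[J]$ a \emph{marking} of $x$. Note that $x[0]=x$. For
$g,h\in\Gamma$ we write $g\sim h$ if $\gamma g^N\gamma^{-1}=h^N$ for some
$N\geq1$ and $\gamma\in\ker\varphi$. This is an equivalence relation.

\PAR{Lemma}\label{cl:marks}
{\itshape
If $|x|$ is a power of $3$, then $x\sim h$ for every marking $h$ of $x$.
}

\begin{proof}
Put $\nu=1/(1-\tau)$ and $\mu=(1+\tau)/(1-\tau)=2\nu-1$. Let $y\in A^*$ have
length $n$, and move $r_i$ through $y[J]$ by means of \eqref{eq:rel:r}. After
$m$ letters its index is $i_m=i+j_0+\cdots+j_{m-1}$, and the next mark $j_m$ is
changed to $j_m-i_m$. Since $\sum_m i_m\tau^m=(i+\tau J)\nu$ and $-2=1$ in
$\FF$, the new marks are the coefficients of $J-(i+\tau J)\nu=\mu J-i\nu$. So
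\begin{equation}\label{eq:row}
r_i\;y[J]=y[\mu J-i\nu]\;r_{i_n}.
\end{equation}

The series $\mu$ is a unit. Hence $r_i\cdot J=\mu J-i\nu$ defines an action on
$\FF[[\tau]]$ of the free group $V$ on $r_0,r_1,r_2$. Equation \eqref{eq:row}
can also be read as $r_i^{-1}\,y[r_i\cdot J]=y[J]\,r_{i_n}^{-1}$. By induction
on the length of $v\in V$, for all $y$ and $J$ we have in $\Gamma$
\begin{equation}\label{eq:rows}
v\;y[J]=y[v\cdot J]\;v'
\quad\mbox{for some $v'\in V$ no longer than $v$.}
\end{equation}

The element $r_0r_1^{-1}$ acts as the translation by $\nu$. Its conjugate
$r_0^m(r_0r_1^{-1})r_0^{-m}$ acts as the translation by $\mu^m\nu$. As
$\FF[\mu]=\FF[\nu]$, the translation by any element of $\nu\FF[\nu]$ is
realized by an element of $V$.

Now let $M=|x|$, and write $h=x[P]$ with a polynomial $P$ of degree less than
$M$. Put $J=P/(1-\tau^M)$, so that $x^n[J]=h^n$ for all $n\geq1$. Since $M$ is
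a power of $3$, we have $1-\tau^M=(1-\tau)^M$. Expanding $P$ in powers of
$1-\tau$ shows that $J=P\nu^M$ lies in $\nu\FF[\nu]$. So there is $v\in V$ with
$v\cdot0=J$. By \eqref{eq:rows}, for each $n\geq1$ there is $v_n\in V$, no
longer than $v$, with
\[
v\,x^n=h^n\,v_n .
\]
There are $n<n'$ with $v_n=v_{n'}$, and then $v\,x^{n'-n}v^{-1}=h^{n'-n}$.
Finally, $\varphi(v)=1$.
\end{proof}

\PAR{Proof of Lemma~\ref{cl:sim}(c)}
Let $\rho=(u,u')$ be a rule, and consider words $xuy$ and $xu'y$ whose common
length is a power of $3$. Let $h$ and $h'$ be their markings which have the
mark $1$ on the displayed occurrences of $u$ and $u'$ and the mark $0$
elsewhere. Relations \eqref{eq:rel:t0} and \eqref{eq:rel:t1} give
$t_{\rho,0}\,h=h'\,t_{\rho,0}$, and $\varphi(t_{\rho,0})=1$. With
Lemma~\ref{cl:marks} we get
\[
xuy\sim h\sim h'\sim xu'y .
\]
Thus connected words whose length is a power of $3$ are related by $\sim$. If
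$\varphi(w)=1$, then Lemma~\ref{cl:rules} gives $wp^{M-|w|}\sim p^M$ for some
$M\geq|w|$. This is the assertion, with $n=M-|w|$.
\qed

\section{Non-biautomaticity of $E_\alpha$}\label{sc:main}

It remains to pass from biautomatic structures to heights. We do this for all
subgroups of finite index at once. Some care is needed, because such a subgroup
may contain neither the elements $\hat a$ nor the conjugators used in
Lemma~\ref{cl:null}.

\PAR{Main lemma}\label{cl:main}
{\itshape
If $E_\alpha$ is virtually biautomatic, then it has a finite-state height.
}

\medskip\noindent
\emph{Proof outline.} A regular cocycle gives a central coordinate on a
subgroup of finite index. Averaging over cosets extends it to a height on
$E_\alpha$. Since $H$ is a centralizer, the automata which read the normal
forms can be replaced by automata which read words over $A$. The full proof is
in Sect.~\ref{sc:proof}.

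\PAR{Main theorem}\label{cl:theorem}
{\itshape
For every finitely presented group $G$ there are a finite connected
nonpositively curved square complex with fundamental group $\Gamma$ and an
epimorphism $\varphi\colon\Gamma\to G$ with the following property. Let
$\alpha\in H^2(G;\Z)$, and let $E_\alpha$ be the central extension of $\Gamma$
with Euler class $\varphi^*\alpha$. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $E_\alpha$ is biautomatic;
\item[\rm(ii)] $E_\alpha$ is virtually biautomatic;
\item[\rm(iii)] $\alpha$ has finite order.
\end{itemize}
}

\begin{proof}
Take $\Gamma$ and $\varphi$ from Lemma~\ref{cl:sim}. Clearly (i) implies (ii).
By the Main lemma~\ref{cl:main} and Thm.~\ref{cl:noheight}, (ii) implies (iii).
Assume (iii). The group $\Gamma$ has a biautomatic structure $L$ by
Par.~\ref{par:squares}. A nonzero multiple of $\varphi^*\alpha$ contains the
zero cocycle, which is $L$-regular. So (i) follows from Par.~\ref{par:NR}.
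\end{proof}

\PAR{Corollary}\label{cl:cor}
{\itshape
There is a biautomatic group $\Gamma$, the fundamental group of a finite
nonpositively curved square complex, with a bounded class in $H^2(\Gamma;\Z)$
which is not regular for any biautomatic structure. The corresponding central
extension is not virtually biautomatic.
}

\begin{proof}
Apply Thm.~\ref{cl:theorem} to the group $G$ and the class $\alpha$ of
Par.~\ref{par:surface}. As $\alpha$ is bounded, so is $\varphi^*\alpha$. As
$\alpha$ has infinite order, $E_\alpha$ is not virtually biautomatic. By
Par.~\ref{par:NR}(a), $\varphi^*\alpha$ is not regular.
\end{proof}

\PAR{Discussion}
The example is explicit. The standard presentation of the surface group gives
$9$ letters and $17$ rules, and hence a complex with one vertex, $72$ edges and
$328$ squares. By \cite{Ger92}, the group $E_\alpha$ of Cor.~\ref{cl:cor} is
quasi-isometric to the biautomatic group $\Gamma\times\Z$. Moreover, $\alpha$
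is regular on $G$. So regularity, unlike boundedness and weak boundedness, is
not preserved by pullbacks along epimorphisms of biautomatic groups.

\section{Proof of the Main Lemma}\label{sc:proof}

Assume that $E_\alpha$ is virtually biautomatic. By Par.~\ref{par:biaut}(c), it
has a biautomatic \emph{normal} subgroup $E'$ of finite index. Then
$E'\cap\langle z\rangle=\langle z^m\rangle$ for some $m\geq1$, and
$\Gamma'=\pi(E')$ is a normal subgroup of finite index in $\Gamma$.

\PAR{The function $f$}\label{par:f}
Apply Par.~\ref{par:NR}(a) to the central extension $E'\to\Gamma'$. We obtain a
biautomatic structure $L$ on $\Gamma'$, an $L$-regular cocycle $\sigma$, and a
section $\varsigma$ with
$\varsigma(g)\varsigma(h)=\varsigma(gh)z^{m\sigma(g,h)}$. Define
$f'\colon E'\to\Z$ by $f'(\varsigma(g)z^{mi})=mi$. For $e,e'\in E'$ we then have
\begin{equation}\label{eq:fprime}
f'(ez^m)=f'(e)+m,
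\qquad
f'(ee')=f'(e)+f'(e')+m\,\sigma(\pi e,\pi e').
\end{equation}

Let $T$ be a set of representatives for the cosets of $E'$ in $E_\alpha$. For
$c\in T$ and $e\in E_\alpha$ write
\[
c\,e=\kappa(c,e)\,(c\cdot e)
\qquad\mbox{with $\kappa(c,e)\in E'$ and $c\cdot e\in T$.}
\]
This defines a right action of $E_\alpha$ on $T$, and
\begin{equation}\label{eq:kappa}
\kappa(c,ee')=\kappa(c,e)\,\kappa(c\cdot e,e').
\end{equation}
We put
\[
f(e)=\frac1{|T|}\sum_{c\in T}f'(\kappa(c,e)).
\]

\PAR{Lemma}\label{cl:isheight}
{\itshape
The function $f$ is a height.
}

\begin{proof}
Fix $x\in E_\alpha$. The set $K=\{\kappa(c,x)\mid c\in T\}$ is finite, and
$\sigma$ is weakly bounded. So, by \eqref{eq:fprime}, multiplication by an
element of $K$ on either side changes $f'$ by a bounded amount. By
\eqref{eq:kappa},
\[
\kappa(c,ex)\in\kappa(c,e)\,K,
\qquad
\kappa(c,xe)\in K\,\kappa(c\cdot x,e).
\]
The map $c\mapsto c\cdot x$ permutes $T$. Averaging over $c$ therefore gives
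(H2).

The element $z^m$ is central and lies in $E'$, so
$\kappa(c,ez^m)=\kappa(c,e)z^m$. Hence $f(ez^m)=f(e)+m$. Together with (H2) for
the elements $z,z^2,\ldots,z^{m-1}$, this gives (H1).
\end{proof}

\PAR{Lemma}\label{cl:reg}
{\itshape
Let $S\subseteq\Gamma'$ be $L$-rational and let $g,g'\in\Gamma$. Then the
language $\{\,w\in A^*\mid g\,w\,g'^{-1}\in S\,\}$ is regular.
}

\begin{proof}
Put $C=gHg'^{-1}\cap\Gamma'$. If $C$ is empty, then so is the language.
Otherwise choose $y\in C$. Then $C=(gHg^{-1}\cap\Gamma')\,y$.

Let $n$ be the index of $\Gamma'$ in $\Gamma$. The elements $gs^ng^{-1}$ and
$gs'^{\,n}g^{-1}$ lie in $\Gamma'$. By Lemma~\ref{cl:sim}(b), their common
centralizer in $\Gamma'$ is $gHg^{-1}\cap\Gamma'$. So $C\cap S$ is $L$-rational
by Par.~\ref{par:biaut}(a) and (b). In particular it is a rational subset of
$\Gamma$, and so is its translate
\[
g^{-1}(C\cap S)\,g'=\{\,h\in H\mid g\,h\,g'^{-1}\in S\,\}.
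\]
By Par.~\ref{par:rat}, this set is rational in $H$, and the reduced words over
$B^{\pm1}$ which represent its elements form a regular language. All words of
$A^*$ are reduced, so the intersection of that language with $A^*$ is the
language in question.
\end{proof}

\PAR{Proof of the Main lemma~\ref{cl:main}}
In view of Lemma~\ref{cl:isheight}, only (H3) remains to be checked. Fix
$a\in A$. By \eqref{eq:kappa} and \eqref{eq:fprime}, the difference
$f(\hat w\hat a)-f(\hat w)$ is the average over $c\in T$ of
\begin{equation}\label{eq:incr}
f'\bigl(\kappa(c\cdot\hat w,\hat a)\bigr)
+m\,\sigma\bigl(\pi\kappa(c,\hat w),\ \pi\kappa(c\cdot\hat w,\hat a)\bigr).
\end{equation}
Regular languages are closed under Boolean operations. So it is enough to show,
for each fixed $c$, that \eqref{eq:incr} takes finitely many values as a
function of $w$, each on a regular language.

The languages $W_{c'}=\{\,w\in A^*\mid c\cdot\hat w=c'\,\}$, for $c'\in T$,
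partition $A^*$. They are regular, being recognized by an automaton with the
set of states $T$. On $W_{c'}$ the first summand of \eqref{eq:incr} is
constant. The second summand equals
\[
m\,\sigma(g\,w\,g'^{-1},\,x),
\qquad\mbox{where $g=\pi c$, \ $g'=\pi c'$, \ $x=\pi\kappa(c',\hat a)$.}
\]
Since $\sigma$ is $L$-regular, the function $\sigma(\,\cdot\,,x)$ takes
finitely many values, each on an $L$-rational set. By Lemma~\ref{cl:reg}, the
second summand takes each of its values on a regular subset of $W_{c'}$. This
proves (H3).
\qed

\section{Conclusion}

Boundedness of the Euler class does not suffice to carry a biautomatic
structure from a group to a central extension. This is so even for groups
acting freely and cocompactly on CAT(0) square complexes, and even if we allow
passage to subgroups of finite index. The condition on automata in the theorem
of Neumann and Reeves is thus a real restriction, which does not follow from
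any bound on the values of a cocycle.

Our proof uses both sides of the biautomatic structure, through the rationality
of centralizers and through condition (H2). It does not decide whether the
group of Cor.~\ref{cl:cor} is automatic. Nor does it address the converse
question, whether every regular class is bounded.

\end{document}
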